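\documentclass[10pt,leqno,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the Clapp--Szulkin reduction for weakly coupled competitive elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
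Clapp and Szulkin identified the fully nontrivial solutions of the system \eqref{eq:system} with the critical points of a $\cC^1$-functional on an open subset of a product of spheres. We derive their theorem from Young's inequality and the implicit function theorem, and we reprove their three existence theorems. For the Brezis--Nirenberg system, the same inequality gives an energy estimate which needs no regularity theory and holds in every bounded domain.
\end{abstract}

\section{Introduction}

This paper concerns the competitive system
\begin{equation} \label{eq:system}
\begin{cases}
-\Delta u_i + \kappa_iu_i = \mu_i|u_i|^{p-2}u_i + \sum\limits_{j\neq i}\lambda_{ij}\beta_{ij}|u_j|^{\alpha_{ij}}|u_i|^{\beta_{ij}-2}u_i, \\
u_i\in H,\qquad i=1,\ldots,M,
\end{cases}
\end{equation}
in a domain $\Omega\subset\R^N$, $N\geq3$. Throughout, $2<p\leq 2^*:=\frac{2N}{N-2}$ and
$$\mu_i>0,\qquad \lambda_{ij}=\lambda_{ji}<0,\qquad \alpha_{ij}=\beta_{ji}>1,\qquad \alpha_{ij}+\beta_{ij}=p.$$
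Here $H$ stands for $H^1_0(\Omega)$ or $D^{1,2}_0(\Omega)$. So that the energy makes sense, $H$ is supposed to embed in $L^p(\Omega)$, and each $-\Delta+\kappa_i$ to define a bounded coercive form on $H$. The cubic case describes mutually repelling Bose--Einstein condensates. A solution is \emph{fully nontrivial} if none of its components is zero, and \emph{positive} if, in addition, they are all nonnegative.

The main theorem of Clapp and Szulkin \cite[Theorem 3.3]{cs} turns the search for fully nontrivial solutions into a critical point problem for an even $\cC^1$-functional $\Psi$. This functional lives on an open subset $\cU$ of a product of $M$ spheres and blows up at $\partial\cU$. It is obtained, in the spirit of Szulkin and Weth \cite{sw}, by rescaling the components of $u$ with factors $s_u\in(0,\infty)^M$ so as to reach the Nehari set of Conti, Terracini and Verzini \cite{ctv}. Our purpose is to give a simpler proof of this theorem, which is Theorem \ref{thm:A} below.

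The difficulty lies in showing that $s_u$ is unique, maximizes the energy among all rescalings, and depends well on $u$. In \cite{cs} this takes three lemmas: one confines the maximum to a box, one compares the largest and smallest coordinates of a critical point, and one treats perturbations of the coefficients. They show that $s_u$ is continuous, and $\Psi$ is then differentiated by estimating difference quotients from both sides. Another route starts by computing the Hessian with respect to $s$, or a related matrix, and proving that it is definite. See \cite{tw} for $\cC^2$ potentials, \cite{cp} for two equations, and \cite{st} for a proof by diagonal dominance. Uniqueness then calls for a separate global argument, such as the mountain pass argument in \cite{tw} or the continuation argument recently used for a related algebraic system in \cite{fgs}.

We replace these steps by one inequality. Young's inequality bounds the energy of the rescaled function by an \emph{uncoupled} function of $s$, with equality at $s=(1,\ldots,1)$. Uniqueness, maximality and nondegeneracy are all read off from this bound. The implicit function theorem then shows that $s_u$ is of class $\cC^1$, although the energy need not be of class $\cC^2$, and the chain rule gives $\Psi'$.

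The inequality has precedents for sign-changing solutions of single equations. It expresses concavity in the variables $s_i^p$, and a substitution of this kind was used by Ghimenti and Van Schaftingen \cite{gv}. Tang and Cheng \cite{tc} obtained uniqueness of Nehari projections from explicit energy inequalities. The use of the implicit function theorem for such projections is classical.

We also give complete proofs of the three existence theorems of \cite{cs}. The first one deals with a subcritical system in an exterior domain.

\begin{theorem} \label{thm:exterior}
Let $p<2^*$, $\kappa_i>0$ and $H=H^1_0(\Omega)$, where $\R^N\smallsetminus\Omega$ is bounded or empty. Let $G$ be a closed subgroup of $O(N)$ which leaves $\Omega$ invariant and whose orbits in $\R^N\smallsetminus\{0\}$ have positive dimension. Then the $G$-invariant fully nontrivial solutions of \eqref{eq:system} form an unbounded set, and a positive one minimizes the energy in this set.
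\end{theorem}

For the second one, let $\Gamma:=O(m)\times O(n)$ with $m+n=N+1$ and $m,n\geq2$. This group acts on the sphere $\mathbb{S}^N$ and hence, by stereographic projection, on $D^{1,2}(\R^N)$; see Subsection \ref{sec:entire}.

\begin{theorem} \label{thm:entire}
Let $p=2^*$, $\kappa_i=0$ and $H=D^{1,2}(\R^N)$. Then the $\Gamma$-invariant fully nontrivial solutions of \eqref{eq:system} form an unbounded set, and a positive one minimizes the energy in this set.
\end{theorem}

These symmetries were used by Ding \cite{d} for one equation, and by Clapp and Pistoia \cite{cp} for two. The third theorem is of Brezis--Nirenberg type. We write $\lambda_1(\Omega)$ for the lowest Dirichlet eigenvalue of $-\Delta$.

\begin{theorem} \label{thm:bn}
Let $\Omega$ be bounded, $N\geq4$, $p=2^*$ and $-\lambda_1(\Omega)<\kappa_i<0$. If $N=5$, suppose that all $\alpha_{ij},\beta_{ij}\geq\frac43$, and if $N=4$, that all $\alpha_{ij}=\beta_{ij}=2$. Then \eqref{eq:system} has a positive solution which minimizes the energy among the fully nontrivial ones.
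\end{theorem}

The case $M=1$ is due to Brezis and Nirenberg \cite{bn}. For equal exponents, see \cite{cz1,cz2} when $M=2$, and \cite{tyz} for mixed couplings. The proof in \cite{cs} uses the continuity of solutions, in the borderline cases up to the boundary, and the theorem is stated there for $\cC^2$-domains. We keep its induction scheme and its idea of placing a bubble where the other components are small. Centering the bubble at a Lebesgue point lets us treat all exponents at once and drop the assumption on $\partial\Omega$.

Section \ref{sec:inequality} contains the inequality. In Section \ref{sec:variational} we prove the main theorem and deduce the abstract multiplicity result of \cite{cs} by the usual genus argument. Theorems \ref{thm:exterior}, \ref{thm:entire} and \ref{thm:bn} are proved in Section \ref{sec:applications}. No result of \cite{cs} is used.

\section{On an inequality in \textit{M} variables} \label{sec:inequality}

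Given $a_i,b_i>0$ and $d_{ij}=d_{ji}\geq0$, put $e_i:=b_i-\sum_{j\neq i}\beta_{ij}d_{ij}$. For $s\in[0,\infty)^M$ we compare
\begin{align*}
J(s)&:=\sum_{i}\Big(\frac{a_i}{2}s_i^2-\frac{b_i}{p}s_i^p\Big)+\frac12\sum_{i\neq j}d_{ij}s_j^{\alpha_{ij}}s_i^{\beta_{ij}},\\
P(s)&:=\sum_{i}\Big(\frac{a_i}{2}s_i^2-\frac{e_i}{p}s_i^p\Big).
\end{align*}

\begin{lemma} \label{lem:young}
$J\leq P$, with equality at $\one:=(1,\ldots,1)$.
\end{lemma}

\begin{proof}
Young's inequality and the symmetry $d_{ij}\alpha_{ij}=d_{ji}\beta_{ji}$ give
$$\frac12\sum_{i\neq j}d_{ij}s_j^{\alpha_{ij}}s_i^{\beta_{ij}}\leq\frac1{2p}\sum_{i\neq j}d_{ij}\big(\alpha_{ij}s_j^p+\beta_{ij}s_i^p\big)=\frac1p\sum_i(b_i-e_i)s_i^p,$$
and both sides agree when $s=\one$.
\end{proof}

\begin{lemma} \label{lem:unique}
A critical point of $J$ in $(0,\infty)^M$ is a strict global maximum with negative definite Hessian. In particular, there is at most one.
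\end{lemma}

\begin{proof}
Multiplying the variables by positive constants preserves the form of $J$, so we may take the critical point to be $\one$. By Lemma \ref{lem:young}, $P-J$ has a minimum there. Hence $\nabla P(\one)=0$, that is, $e_i=a_i$, and
$$P(s)=\sum_i a_i\Big(\frac{s_i^2}{2}-\frac{s_i^p}{p}\Big).$$
Therefore $J(s)\leq P(s)<P(\one)=J(\one)$ for $s\neq\one$, and $J''(\one)\leq P''(\one)=-(p-2)\operatorname{diag}(a_1,\ldots,a_M)$.
\end{proof}

The same bound gives an energy estimate, which we shall need for Theorem \ref{thm:bn}.

\begin{lemma} \label{lem:bound}
If all $e_i>0$, then $J$ has a critical point $s\in(0,\infty)^M$, and
$$J(s)\leq\max P=\frac{p-2}{2p}\sum_i a_i^{\frac{p}{p-2}}e_i^{-\frac{2}{p-2}}.$$
\end{lemma}

\begin{proof}
Since $J\leq P\to-\infty$ at infinity, $J$ has a maximum point $s\in[0,\infty)^M$. If $s_i$ were $0$, replacing it by a small $t>0$ would raise $J$ by at least $\frac{a_i}2t^2-\frac{b_i}pt^p>0$. So $s\in(0,\infty)^M$.
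\end{proof}

\section{The variational setting} \label{sec:variational}

Let $\langle v,w\rangle_i:=\int_\Omega(\nabla v\cdot\nabla w+\kappa_ivw)$, with norm $\|\cdot\|_i$. We give $\cH:=H^M$ the scalar product $\sum_i\langle u_i,v_i\rangle_i$, with norm $\|\cdot\|$. As $\alpha_{ij},\beta_{ij}>1$, the functions
$$a_i(u):=\|u_i\|_i^2,\qquad b_i(u):=\mu_i\int_\Omega|u_i|^p,\qquad d_{ij}(u):=-\lambda_{ij}\int_\Omega|u_j|^{\alpha_{ij}}|u_i|^{\beta_{ij}}$$
are of class $\cC^1$ on $\cH$. The system \eqref{eq:system} is the Euler--Lagrange equation of the energy
$$\cJ(u):=\sum_i\Big(\frac{a_i(u)}2-\frac{b_i(u)}p\Big)+\frac12\sum_{i\neq j}d_{ij}(u).$$
Write $su:=(s_1u_1,\ldots,s_Mu_M)$ for $s\in\R^M$. If all $u_i\neq0$, then $J_u(s):=\cJ(su)$ is the function of Section \ref{sec:inequality} with the above coefficients. We denote the corresponding $e_i$ by $e_i(u)$. Then $\partial_i\cJ(u)u_i=a_i(u)-e_i(u)$, so every fully nontrivial solution lies in the Nehari set
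$$\cN:=\{u\in\cH: u_i\neq0\text{ and }a_i(u)=e_i(u)\text{ for all }i\}.$$
On $\cN$ we have $\|u_i\|_i^2\leq b_i(u)\leq C\|u_i\|_i^p$. This and the identity $J(\one)=P(\one)$ show that, for some $d_0>0$,
\begin{equation} \label{eq:nehari}
\|u_i\|_i\geq d_0\qquad\text{and}\qquad\cJ(u)=\frac{p-2}{2p}\|u\|^2\qquad\text{for all }u\in\cN.
\end{equation}
In particular, $\cN$ is closed in $\cH$.

Consider the product of spheres $\cT:=\{u\in\cH:\|u_i\|_i=1\text{ for all }i\}$. Its tangent space $\mathrm{T}_u\cT$ is given by the equations $\langle u_i,v_i\rangle_i=0$. Set
$$\cU:=\{u\in\cT: su\in\cN\text{ for some }s\in(0,\infty)^M\}.$$
As $s_i\partial_iJ_u(s)=\partial_i\cJ(su)[s_iu_i]$, the condition $su\in\cN$ means that $\nabla J_u(s)=0$. So, by Lemma \ref{lem:unique}, each $u\in\cU$ determines exactly one such $s=:s_u$. We put $\fm(u):=s_uu$ and
\begin{equation} \label{eq:psi}
\Psi(u):=\cJ(\fm(u))=\max_{s\in(0,\infty)^M}\cJ(su)=\frac{p-2}{2p}|s_u|^2,\qquad u\in\cU.
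\end{equation}

\begin{proposition} \label{prop:m}
\begin{itemize}
\item[$(a)$] $\cU$ contains every $u\in\cT$ whose components have pairwise disjoint supports. In particular, it is not empty.
\item[$(b)$] $\cU$ is open in $\cT$, the map $u\mapsto s_u$ is of class $\cC^1$, and $\fm:\cU\to\cN$ is a homeomorphism.
\end{itemize}
\end{proposition}

\begin{proof}
$(a):$ Here $d_{ij}(u)=0$, so we may take $s_i=b_i(u)^{-1/(p-2)}$.

$(b):$ The components of $F(s,u):=\nabla J_u(s)$ are linear combinations of $a_i(u),b_i(u),d_{ij}(u)$ with coefficients smooth in $s$. So $F$ is of class $\cC^1$ on $(0,\infty)^M\times\cH$. If $u\in\cU$, then $\partial_sF(s_u,u)=J_u''(s_u)$ is invertible by Lemma \ref{lem:unique}. The implicit function theorem gives, for $v\in\cT$ near $u$, a zero of $F(\cdot,v)$ which is a $\cC^1$-function of $v$. Thus $v\in\cU$, and this zero is $s_v$. Finally, $w\mapsto(w_i/\|w_i\|_i)_i$ is a continuous inverse of $\fm$.
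\end{proof}

A \emph{$(PS)_c$-sequence} for $\Psi$ or $\cJ$ is a sequence along which the functional tends to $c$ and its gradient tends to $0$; the gradient of $\Psi$ is taken in $\mathrm{T}_u\cT$. The \emph{$(PS)_c$-condition} asks that all these sequences have convergent subsequences. Let $\Psi^{\leq a}:=\{u\in\cU:\Psi(u)\leq a\}$. We can now prove the main theorem.

\begin{theorem} \label{thm:A}
\begin{itemize}
\item[$(i)$] $\Psi\in\cC^1(\cU,\R)$, and $\Psi'(u)v=\cJ'(\fm(u))[s_uv]$ for $u\in\cU$ and $v\in\mathrm{T}_u\cT$. In fact,
\begin{equation} \label{eq:gradient}
\nabla\Psi(u)=s_u\nabla\cJ(\fm(u)).
\end{equation}
\item[$(ii)$] $\fm$ maps the $(PS)_c$-sequences for $\Psi$ bijectively onto the $(PS)_c$-sequences for $\cJ$ which lie in $\cN$.
\item[$(iii)$] $\fm$ maps the critical points of $\Psi$ bijectively onto the fully nontrivial critical points of $\cJ$.
\item[$(iv)$] Each $\Psi^{\leq a}$ is closed in $\cH$. Hence $\Psi(u_n)\to\infty$ whenever $u_n\in\cU$ converges to a point of the boundary of $\cU$ in $\cT$.
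\item[$(v)$] $\cU=-\cU$ and $\Psi$ is even.
\end{itemize}
\end{theorem}

\begin{proof}
$(i):$ Let $w:=\fm(u)$, and let $t\in\R^M$ be the derivative of $s_u$ in the direction $v$. The chain rule gives $\Psi'(u)v=\cJ'(w)[s_uv]+\cJ'(w)[tu]$. As $w\in\cN$, we have $\partial_i\cJ(w)u_i=0$ for all $i$. So the last term vanishes, and $s_u\nabla\cJ(w)$ belongs to $\mathrm{T}_u\cT$. This proves both formulas.

$(ii)$ and $(iii):$ By \eqref{eq:nehari} and \eqref{eq:psi},
\begin{equation} \label{eq:s}
d_0^2\leq s_{u,i}^2\leq\frac{2p}{p-2}\Psi(u).
\end{equation}
Both statements now follow from \eqref{eq:gradient}.

$(iv):$ Let $u_n\in\Psi^{\leq a}$ and $u_n\to u$. By \eqref{eq:s}, $s_{u_n}\to s\in(0,\infty)^M$ along a subsequence. Since $\cN$ is closed, $su\in\cN$. So $u\in\cU$ and $\Psi(u)\leq a$. The second claim follows because the open set $\cU$ does not meet its boundary.

$(v):$ This holds because $J_{-u}=J_u$.
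\end{proof}

We turn to multiplicity. The \emph{genus} of a symmetric set $Z\subset\cU$ is the least $k\geq0$ for which there is an odd continuous map $Z\to\R^k\smallsetminus\{0\}$, or $\infty$ if there is none. We use its standard properties \cite[Section II.5]{s}. It does not decrease under odd continuous maps, and it is subadditive on relatively closed sets (by Tietze's theorem). A compact set has finite genus, equal to that of its small closed neighborhoods. The sphere $\mathbb{S}^{k-1}$ has genus $k$. Put
$$g(c):=\genus(\Psi^{\leq c}),\qquad K_c:=\{u\in\cU:\Psi(u)=c,\ \nabla\Psi(u)=0\}.$$
The next lemma is the classical deformation argument. We include it because $\cU$ need not be complete.

\begin{lemma} \label{lem:deformation}
If $\Psi$ satisfies the $(PS)_c$-condition, then $K_c$ is compact and $g(c+\eps)\leq g(c-\eps)+\genus(K_c)$ for some $\eps>0$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:A}$(iv)$, limits of $(PS)_c$-sequences lie in $\cU$, hence in $K_c$. So $K_c$ is compact, and there are $r,\delta>0$ such that $W:=\{u\in\cU:\dist(u,K_c)\leq2r\}$ has the same genus as $K_c$ and $\|\nabla\Psi\|\geq\delta$ on
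$$A:=\{u\in\cU:|\Psi(u)-c|\leq\delta,\ \dist(u,K_c)\geq r\}.$$
(Here $\dist(u,\emptyset)=\infty$.) Cutting off a pseudogradient field \cite[Section II.3]{s}, we get an odd, locally Lipschitz tangent field $X$ on $\cU$ with $\|X\|\leq1$ and $\Psi'X\geq0$ everywhere, and $\Psi'X\geq\delta/2$ on $A$. The orbits of $-X$ have bounded speed and stay in sublevel sets, which are complete. So they exist for all positive times.

Let $\eps:=\min\{\delta,r\delta/4\}$ and $Z:=\{u\in\Psi^{\leq c+\eps}:\dist(u,K_c)\geq2r\}$. An orbit starting in $Z$ lies in $\Psi^{\leq c-\eps}$ at time $r$. Indeed, otherwise it would have stayed in $A$, and $\Psi$ would have dropped by at least $r\delta/2\geq2\eps$. Hence $\genus(Z)\leq g(c-\eps)$. It remains to note that $\Psi^{\leq c+\eps}\subset Z\cup W$.
\end{proof}

This leads to \cite[Theorem 3.4]{cs}.

\begin{theorem} \label{thm:B}
\begin{itemize}
\item[$(a)$] If $u$ minimizes $\cJ$ on $\cN$, then both $u$ and $(|u_1|,\ldots,|u_M|)$ are fully nontrivial solutions of \eqref{eq:system}.
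\item[$(b)$] Suppose that $\Psi$ satisfies the $(PS)_c$-condition for all $c\leq a$. Then \eqref{eq:system} has uncountably many fully nontrivial solutions of equal norm, or at least $\genus(\Psi^{\leq a})$ of them with distinct norms.
\item[$(c)$] Suppose that $\Psi$ satisfies the $(PS)_c$-condition for all $c$, and that $\genus(\cU)=\infty$. Then the set of fully nontrivial solutions is unbounded, and $\inf_\cN\cJ$ is attained.
\end{itemize}
\end{theorem}

\begin{proof}
$(a):$ Both points minimize $\cJ$ on $\cN$, so their preimages under $\fm$ minimize $\Psi$. Apply Theorem \ref{thm:A}$(iii)$.

$(b):$ For an integer $1\leq j\leq g(a)$, let $c_j:=\inf\{c:g(c)\geq j\}\in[0,a]$. Lemma \ref{lem:deformation} shows that $K_{c_j}\neq\emptyset$, and that $\genus(K_{c_j})\geq2$ if $c_j=c_{j+1}$. In the latter case $K_{c_j}$ is uncountable: otherwise Baire's theorem would give a continuous linear functional on $\cH$ with no zero in $K_{c_j}$. By \eqref{eq:nehari}, two solutions in $\cN$ have the same norm exactly when they have the same energy.

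$(c):$ Suppose that $g\leq n<\infty$. Then each strip $\Psi^{-1}[k,k+1]$ has genus at most $n$. So does the union of the strips with $k$ even, in which each of them is relatively open, and likewise for $k$ odd. This gives $\genus(\cU)\leq2n$, which is false. Hence all $c_j$ are finite, and they are critical values; in particular, so is $c_1=\inf_\cN\cJ$. If $c_j\to c<\infty$, then Lemma \ref{lem:deformation} gives $g(c-\eps)=\infty$, so $c_j\leq c-\eps$ for all $j$, which is absurd. Thus $c_j\to\infty$.
\end{proof}

\section{Three applications} \label{sec:applications}

Suppose that a group acts linearly on $H$, preserves the norms $\|\cdot\|_i$ and the energy $\cJ$, and commutes with $v\mapsto|v|$. Let $E\subset H$ be its space of fixed points. As $\nabla\cJ$ is equivariant, it maps $E^M$ into itself. So the critical points of $\cJ|_{E^M}$ solve \eqref{eq:system}; this is Palais' principle of symmetric criticality. The first two applications are instances of the following lemma.

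\begin{lemma} \label{lem:compact}
Assume that $E$ embeds compactly in $L^p(\Omega)$ and contains infinitely many nonzero functions with pairwise disjoint supports. Then the fully nontrivial solutions in $E^M$ form an unbounded set, and a positive one minimizes $\cJ$ in this set.
\end{lemma}

\begin{proof}
The proofs in Section \ref{sec:variational} apply word for word with $E$ in place of $H$. The map $w\mapsto w-\nabla\cJ(w)$ is continuous from the $L^p$-norm to $\cH$, so it is compact on $E^M$. Hence bounded $(PS)_c$-sequences for $\cJ$ in $E^M$ have convergent subsequences. Those in $\cN$ are bounded by \eqref{eq:nehari}. So $\Psi$ satisfies the $(PS)_c$-condition for all $c$, by Theorem \ref{thm:A}$(ii)$.

Given $k$, take nonzero $\varphi_{il}\in E$, $i\leq M$, $l\leq k$, with disjoint supports, and put $L_iz:=\sum_lz_l\varphi_{il}$. By Proposition \ref{prop:m}$(a)$, $z\mapsto(L_iz/\|L_iz\|_i)_i$ is an odd continuous map $\mathbb{S}^{k-1}\to\cU$. So $\genus(\cU)=\infty$, and parts $(c)$ and $(a)$ of Theorem \ref{thm:B} apply.
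\end{proof}

\subsection{The subcritical system in an exterior domain}

We use Lions' lemma \cite[Lemma 1.21]{w}: if $(v_n)$ is bounded in $H^1(\R^N)$ and $\sup_x\int_{B_1(x)}v_n^2\to0$, then $v_n\to0$ in $L^p(\R^N)$ for $2<p<2^*$.

\begin{proof}[Proof of Theorem \ref{thm:exterior}]
The space $E$ of $G$-invariant functions in $H_0^1(\Omega)$ contains radial functions supported in infinitely many disjoint annuli. By Lemma \ref{lem:compact}, it suffices to show that $v_n\rightharpoonup0$ in $E$ implies $v_n\to0$ in $L^p$.

Suppose not, and extend $v_n$ by zero. Along a subsequence, $\int_{B_1(x_n)}v_n^2\geq\delta>0$ for some points $x_n$. Rellich's theorem forces $|x_n|\to\infty$, and we may assume that $x_n/|x_n|\to\xi$. The orbit of $\xi$ is infinite, so for any $k$ there are $g_1,\ldots,g_k\in G$ with $g_1\xi,\ldots,g_k\xi$ distinct. For large $n$ the balls $B_1(g_lx_n)$ are disjoint, whence $\int v_n^2\geq k\delta$. As $k$ is arbitrary, this contradicts the boundedness of $(v_n)$.
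\end{proof}

\subsection{The critical system in the whole space} \label{sec:entire}

Let $\pi$ be the stereographic projection from $\mathbb{S}^N$ to $\R^N\cup\{\infty\}$. Give $H^1(\mathbb{S}^N)$ the squared norm $\int(|\nabla v|^2+\frac{N(N-2)}4v^2)$. Then
$$v\mapsto\Big(\frac{2}{1+|x|^2}\Big)^{\frac{N-2}2}\,v\circ\pi^{-1}$$
is an isometry onto $D^{1,2}(\R^N)$ which preserves the integrals $\int|v|^{2^*}$ and $\int|v|^\alpha|w|^\beta$ for $\alpha+\beta=2^*$; see \cite[Section 3]{cp}. The action of $\Gamma$ on $D^{1,2}(\R^N)$ is the one transported from $\mathbb{S}^N\subset\R^m\times\R^n$ by this isometry. So it has the properties required at the beginning of this section.

\begin{proof}[Proof of Theorem \ref{thm:entire}]
We check the hypotheses of Lemma \ref{lem:compact} on the sphere, whose points we write as $(y,z)\in\R^m\times\R^n$. Smooth functions of $|y|$ supported in disjoint subintervals of $(0,1)$ are invariant and have disjoint supports.

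The compactness, due to Ding \cite{d}, is seen as follows. Near a point with $y\neq0$, use $(y/|y|,z)$ as coordinates. An invariant function then depends only on $z\in\R^n$. Since $n<N$, the exponent $2^*$ is subcritical in dimension $n$, and the Rellich--Kondrachov theorem gives compactness in $L^{2^*}$ near this point. Points with $z\neq0$ are treated likewise, and finitely many such neighborhoods cover $\mathbb{S}^N$.
\end{proof}

\subsection{The Brezis--Nirenberg system}

Assume the hypotheses of Theorem \ref{thm:bn}, so that $H=H_0^1(\Omega)$. In every dimension, the condition on the exponents says precisely that
\begin{equation} \label{eq:exponents}
p-2\leq\alpha_{ij}\leq2\qquad\text{for all }i\neq j;
\end{equation}
for $N\geq6$ this is automatic, as $p\leq3$. Let $|\cdot|_q$ be the $L^q$-norm, let $S$ be the best constant in the inequality $S|w|_p^2\leq|\nabla w|_2^2$, and put
$$\sigma_i:=\frac1N\mu_i^{-\frac{N-2}2}S^{\frac N2}.$$
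For $I\subset\{1,\ldots,M\}$, let $\cN_I$ be the Nehari set of the system for the components $(u_i)_{i\in I}$ alone, and let $c_I$ be the infimum of its energy on $\cN_I$. We regard $c_\emptyset:=0$ as attained. Note that $\frac{p-2}{2p}=\frac1N$.

The first lemma is the compactness criterion of \cite{cs}, with essentially the same proof.

\begin{lemma} \label{lem:attained}
If $c_I<c_L+\sum_{i\in I\smallsetminus L}\sigma_i$ for every $L\subsetneq I$, then $c_I$ is attained.
\end{lemma}

\begin{proof}
We work with the system indexed by $I$. The sublevel sets of $\Psi$ are complete, so Ekeland's principle \cite[Theorem I.5.1]{s} gives a $(PS)_{c_I}$-sequence for $\Psi$. Its image $(u_n)$ under $\fm$ is a bounded $(PS)_{c_I}$-sequence for $\cJ$ in $\cN_I$. Along a subsequence, $u_n\to u$ weakly, in $L^2$ and a.e., and $\|u_{n,i}\|_i^2\to t_i>0$. The nonlinear terms in \eqref{eq:system} are bounded in $L^{p/(p-1)}$ and converge a.e., hence weakly. So $u$ is a solution. With $L:=\{i\in I:u_i\neq0\}$ we get $\sum_{i\in L}t_i\geq\|u\|^2\geq Nc_L$.

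If $i\in I\smallsetminus L$, then $|\nabla u_{n,i}|_2^2\to t_i$. From $\|u_{n,i}\|_i^2\leq\mu_i|u_{n,i}|_p^p$ we obtain $t_i\leq\mu_i(t_i/S)^{p/2}$, that is, $t_i\geq N\sigma_i$. Thus $c_I=\frac1N\sum_it_i\geq c_L+\sum_{i\in I\smallsetminus L}\sigma_i$. This forces $L=I$. Hence $u\in\cN_I$ and $\cJ(u)=\frac1N\|u\|^2\leq c_I$.
\end{proof}

Next we construct a bubble that hardly interacts with finitely many given functions. They need not solve any equation.

\begin{lemma} \label{lem:bubble}
Let $v_i\in H_0^1(\Omega)$ and $\alpha_i\in[p-2,2]$ for $i\in I$. For each $\delta>0$ there is a nonzero $w\in H_0^1(\Omega)$ with $|\nabla w|_2^2\leq S$ and
$$\theta(w):=\big(1-|w|_p^p\big)+\sum_{i\in I}\int_\Omega|w|^{\alpha_i}|v_i|^{p-\alpha_i}\leq\delta|w|_2^2.$$
\end{lemma}

\begin{proof}
The function $v:=\sum_i|v_i|$ has essential infimum $0$. Otherwise $\min\{v,t\}$ would be a nonzero constant in $H_0^1(\Omega)$ for small $t>0$, against Poincar\'e's inequality. So $f:=\sum_i|v_i|^{p-\alpha_i}\in L^1(\Omega)$ also has essential infimum $0$.

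Given $\eta>0$, take as the origin a Lebesgue point of $f$ in $\Omega$ at which $f<\eta$. Choose $\rho\in(0,1)$ such that $B_\rho:=B_\rho(0)\subset\Omega$ and $\int_{B_r}f\leq\eta|B_r|$ for all $r\leq\rho$. Integration over superlevel sets gives
\begin{equation} \label{eq:layer}
\int_\Omega\varphi f\leq\eta\int_\Omega\varphi
\end{equation}
for every radially nonincreasing $\varphi\geq0$ which vanishes outside $B_\rho$.

Let $U_\eps(x):=A_N\big(\eps/(\eps^2+|x|^2)\big)^{(N-2)/2}$, normalized by $\int_{\R^N}U_\eps^p=1$. Then $\int_{\R^N}|\nabla U_\eps|^2=S$ by the Aubin--Talenti theorem \cite{t}. Let $\tau_\eps=O(\eps^{(N-2)/2})$ be the value of $U_\eps$ on $\partial B_\rho$, and take $w:=(U_\eps-\tau_\eps)^+$. Clearly $|\nabla w|_2^2\leq S$. By rescaling and monotone convergence,
\begin{equation} \label{eq:mass}
\lim_{\eps\to0}\eps^{-2}|w|_2^2=\int_{\R^N}U_1^2>0,
\end{equation}
and this limit is infinite if $N=4$. By convexity, $w^p\geq U_\eps^p-p\tau_\eps U_\eps^{p-1}$ in $\R^N$. Therefore
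$$1-|w|_p^p\leq p\tau_\eps\int_{\R^N}U_\eps^{p-1}=O(\eps^{N-2})=o(|w|_2^2).$$

Moreover, $\int w^{p-2}\leq C_N|w|_2^2$ for small $\eps$, where $C_N$ depends only on $N$. For $N=4$ this is trivial, as $p-2=2$. For $N\geq5$ it follows from \eqref{eq:mass}, because $w^{p-2}\leq A_N^{p-2}\eps^2|x|^{-4}$ and $|x|^{-4}$ is integrable in $B_1$. Now apply \eqref{eq:layer} to $\varphi:=w^{p-2}+w^2$, which dominates every $w^{\alpha_i}$. We get
$$\theta(w)\leq\big((C_N+1)\eta+o(1)\big)|w|_2^2.$$
It remains to choose first $\eta$, and then $\eps$, small enough.
\end{proof}

\begin{lemma} \label{lem:estimate}
If $c_I$ is attained and $k\notin I$, then $c_{I\cup\{k\}}<c_I+\sigma_k$.
\end{lemma}

\begin{proof}
Let $(v_i)_{i\in I}\in\cN_I$ be a minimizer. By \eqref{eq:exponents}, we may take $w$ from Lemma \ref{lem:bubble} with $\alpha_i:=\alpha_{ik}$. Put $u_i:=v_i$ for $i\in I$ and $u_k:=w$. Below, $C$ denotes constants independent of $\delta$ and $w$.

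As $|w|_p\leq1$, all terms of $\theta:=\theta(w)$ are nonnegative. Hence
$$e_i(u)\geq\|v_i\|_i^2-C\theta\quad\text{for }i\in I,\qquad e_k(u)\geq\mu_k-C\theta.$$
Also, $\theta\leq\delta S/\lambda_1(\Omega)$ and $0<\|w\|_k^2\leq S-|\kappa_k||w|_2^2$. So, for small $\delta$, Lemma \ref{lem:bound} applies to $J_u$ and gives
\begin{align*}
c_{I\cup\{k\}}\leq\frac1N\sum_{i\in I\cup\{k\}}\|u_i\|_i^N\,e_i(u)^{-\frac{N-2}2}
&\leq c_I+\sigma_k\Big(\frac{\|w\|_k^2}{S}\Big)^{\frac N2}+C\theta\\
&\leq c_I+\sigma_k-\Big(\frac{\sigma_k|\kappa_k|}{S}-C\delta\Big)|w|_2^2.
\end{align*}
The last bracket is positive when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bn}]
We show by induction on $|I|$ that $c_I$ is attained. Suppose that this holds for all proper subsets of $I$. Given $L\subsetneq I$, add the elements of $I\smallsetminus L$ to $L$ one at a time. Lemma \ref{lem:estimate} applies at each step, so $c_I<c_L+\sum_{i\in I\smallsetminus L}\sigma_i$. By Lemma \ref{lem:attained}, $c_I$ is attained. Taking $I=\{1,\ldots,M\}$ and using Theorem \ref{thm:B}$(a)$ completes the proof.
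\end{proof}

\end{document}
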